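\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\lk{\mathrm{lk}}

\title{Sharp face number inequalities for flag spheres of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every flag homology $(2m-1)$-sphere with $n$ vertices satisfies
$f_{2m-3}\geq \big(\binom m2+\frac{m^2}{n}\big)f_{2m-1}$, with equality only for the join of $m$ cycles of the same length. We also prove, in all dimensions and for any number of vertices, two cases of the flag upper bound conjecture: the edge bound when the complement of the graph is nearly regular, and all of the bounds when some facet has the largest possible degree sum.
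\end{abstract}

\section{Introduction}
A simplicial complex is \emph{flag} if its faces are exactly the cliques of its graph. Write $f_i$ for the number of $i$-dimensional faces. The spheres that are extremal in the classical upper bound theorem have complete graphs, so that theorem says little about flag spheres. The expected extremal examples are joins of cycles.

For $n\geq 4m$, let $J_m(n)$ be the join of $m$ cycles whose lengths add up to $n$ and differ by at most one. Let $J_m^*(n+2)$ be its suspension.

\begin{conjecture}[Nevo--Petersen, {\cite[Conjecture 6.3]{NP}}]\label{conj:NP}
The $\gamma$-vector of a flag homology sphere obeys the Frankl--F\"uredi--Kalai inequalities.
\end{conjecture}

\begin{conjecture}[Lutz--Nevo \cite{LN}, Adamaszek--Hladk\'y \cite{AH}]\label{conj:UBC}
Let $\Delta$ be a flag homology $(d-1)$-sphere with $n$ vertices. For all $i$, we have $f_i(\Delta)\leq f_i(J_m(n))$ if $d=2m$, and $f_i(\Delta)\leq f_i(J_m^*(n))$ if $d=2m+1$.
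\end{conjecture}

Conjecture \ref{conj:UBC} was proved in dimensions 3 and 5 by Zheng \cite{Z1,Z2} and in dimension 4 by Gal \cite{G}. Adamaszek and Hladk\'y \cite{AH} proved it in each odd dimension for sufficiently large $n$. The corresponding lower bound problem, Gal's conjecture, was recently solved by Choi \cite{C}; we do not use that result.

\emph{We do not settle either conjecture.} Our results are sharp, and they hold with no restriction on the dimension or on the number of vertices. The main one is the following.

\begin{theorem}\label{thm:main}
Let $d\geq 2$ and let $\Delta$ be a flag homology $(d-1)$-sphere with $n$ vertices. Then
\[
f_{d-3}(\Delta)\geq\Big(\frac{d(d-2)}{8}+\frac{d^2}{4n}\Big)f_{d-1}(\Delta).
\]
Equality holds if and only if $\Delta$ is the boundary of a cross-polytope or a join of cycles of the same length.
\end{theorem}

For $d=4$ we have $f_1=f_3+n$, and the theorem becomes the upper bound $f_3\leq n^2/4$ of \cite{Z1}. For $d=6$ it reads $f_5\leq \frac n9(f_1-n)$, which deduces the facet bound $f_5\leq (n/3)^3$ of \cite{Z2} from the edge bound. Dually, the $2$-faces of a simple flag $d$-polytope with $n$ facets have on average at most
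\[
\frac{4(d-1)}{d-2+2d/n}
\]
vertices. For even $d$ this sharpens Nikulin's bound $4(d-1)/(d-2)$ for simple polytopes \cite{Ni}, and it is attained by products of equal polygons.

The other two results are cases of the conjectures themselves. For a vertex $v$, let $\kappa_v$ be three plus the number of other vertices not adjacent to $v$. In a join of cycles, $\kappa_v$ is the length of the cycle through $v$. The next theorem is an analogue of the Caro--Wei inequality \cite{Ca,W}.

\begin{theorem}\label{thm:edges}
Let $\Delta$ be a flag $(d-1)$-pseudomanifold with $n$ vertices. Suppose that $\kappa_v\leq\frac32\kappa_u$ whenever $u$ and $v$ are not adjacent. Then $\sum_v 2/\kappa_v\leq d$. If $d=2m$, then $f_1(\Delta)\leq f_1(J_m(n))$, and $J_m(n)$ is the only such homology sphere attaining this bound.
\end{theorem}

Zheng \cite{Z2} showed that $\sum_{v\in\tau}f_0(\lk v)\leq (d-2)n+2d$ for every facet $\tau$ when $d$ is even; Lemma \ref{lm:degree} below gives this for all $d$. Call $\tau$ \emph{tight} if equality holds. Every facet of a join of cycles is tight.

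\begin{theorem}\label{thm:tight}
If a flag homology sphere has at least one tight facet, then its $\gamma$-vector is the $f$-vector of a flag complex, and the sphere satisfies Conjectures \ref{conj:NP} and \ref{conj:UBC}.
\end{theorem}

As in \cite{Z1,Z2}, we estimate a sum over the vertices of one facet and then average over all facets. In place of vertex degrees we sum the numbers of facets of the vertex links. This sum is controlled by Athanasiadis's description of a flag sphere as a subdivision of the cross-polytope \cite{At}, together with Stanley's local $h$-polynomials \cite{S}.

Section 2 collects definitions and the facts on local $h$-polynomials that we need. Section 3 proves the three theorems. It ends with a conjectural family of inequalities that would imply Conjecture \ref{conj:UBC} whenever $d=2m$ and $m$ divides $n$.

\section{Preliminaries}
Homology is taken over a fixed field. A $(d-1)$-dimensional complex $\Delta$ is a \emph{homology sphere} if the link $\lk\sigma$ of each face $\sigma$, the empty face included, has the homology of a $(d-1-|\sigma|)$-sphere. It is a \emph{pseudomanifold} if it is pure and each face with $d-1$ vertices lies in exactly two facets. Homology spheres are pseudomanifolds. In a flag complex every link is an induced subcomplex, and so is flag.

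The $h$-polynomial is
\[
h(\Delta;t)=\sum_{i=0}^d h_it^i=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|}.
\]
Thus $h(\Delta;1)=f_{d-1}$. For a homology sphere, $h_i=h_{d-i}\geq0$, and the $\gamma$-vector is defined by $h(\Delta;t)=\sum_i\gamma_it^i(1+t)^{d-2i}$. Equivalently,
\begin{equation}\label{eq:gamma}
f(\Delta;x):=\sum_{\sigma\in\Delta}x^{|\sigma|}=\sum_i\gamma_i\,x^i(1+x)^i(1+2x)^{d-2i}.
\end{equation}

Fix a facet $\tau$ of a flag $(d-1)$-pseudomanifold $\Delta$. For a vertex $u\notin\tau$, let $S(u)$ be the set of vertices of $\tau$ that are not adjacent to $u$. For a face $\sigma$ disjoint from $\tau$, put $S(\sigma)=\bigcup_{u\in\sigma}S(u)$.

\begin{lemma}\label{lm:degree}
Every set $S(u)$ is nonempty, and for each $v\in\tau$ exactly one vertex $u$ has $S(u)=\{v\}$. Moreover,
\[
\sum_{v\in\tau}f_0(\lk v)=(d-2)n+2d-\sum_{u:\,|S(u)|\geq3}(|S(u)|-2).
\]
In particular, $\tau$ is tight if and only if $|S(u)|\leq2$ for all $u\notin\tau$.
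\end{lemma}
\begin{proof}
By flagness, $(\tau\setminus S(u))\cup\{u\}$ is a face. So the first claim follows from the maximality of $\tau$, and the second from the pseudomanifold condition at $\tau\setminus\{v\}$. Hence
\[
\sum_{u\notin\tau}|S(u)|=2(n-d)-d+\sum_{u:\,|S(u)|\geq3}(|S(u)|-2).
\]
The degree sum equals $d(n-1)$ minus this number.
\end{proof}

Now let $\Delta$ be a flag homology sphere. For $E\subseteq\tau$, let $\Gamma_E$ be the subcomplex induced on $\{u\notin\tau: S(u)\subseteq E\}$, and put
\[
\ell_E(t)=\sum_{G\subseteq E}(-1)^{|E\setminus G|}\,h(\Gamma_G;t).
\]
The next lemma is due to Athanasiadis \cite[Theorem 1.5 and Section 3]{At}. We recall why it holds.

\begin{lemma}\label{lm:local}
The complex $\Gamma_E$ has dimension $|E|-1$. The polynomial $\ell_E$ has nonnegative coefficients and satisfies $\ell_E(t)=t^{|E|}\ell_E(1/t)$. If $|E|\geq2$, its coefficient of $t$ is the number of vertices $u$ with $S(u)=E$.
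\end{lemma}
\begin{proof}
The link of $\sigma$ in $\Gamma_E$ is obtained from the homology sphere $\lk(\sigma\cup(\tau\setminus E))$ by deleting the vertices of its face $E\setminus S(\sigma)$. It is therefore a homology sphere of dimension $|E|-1-|\sigma|$ if $S(\sigma)=E$. Otherwise it is acyclic, by Alexander duality. So for $E\neq\emptyset$ the complex $\Gamma_E$ is a homology ball of dimension $|E|-1$ with boundary $\bigcup_{G\subsetneq E}\Gamma_G$.

The $\Gamma_G$ are induced subcomplexes, so they form a vertex-induced homology subdivision of the simplex on $E$. Its local $h$-polynomial is $\ell_E$. The local $h$-polynomial of such a subdivision is symmetric and has nonnegative coefficients, by \cite{S} and \cite[Section 3]{At}. The last claim follows from $h_1(\Gamma_G)=f_0(\Gamma_G)-|G|$.
\end{proof}

\begin{lemma}\label{lm:decomp}
For every $E\subseteq\tau$,
\[
h(\lk(\tau\setminus E);t)=\sum_{G\subseteq E}\ell_G(t)(1+t)^{|E\setminus G|}.
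\]
\end{lemma}
\begin{proof}
The faces of $\lk(\tau\setminus E)$ are the sets $\rho\cup\sigma$ with $\rho\subseteq E$ and $\sigma\in\Gamma_{E\setminus\rho}$. So its $h$-polynomial is $\sum_{\rho\subseteq E}t^{|\rho|}h(\Gamma_{E\setminus\rho};t)$. Now substitute $h(\Gamma_{E\setminus\rho};t)=\sum_{G\subseteq E\setminus\rho}\ell_G(t)$.
\end{proof}

\section{Proof of the main theorems}
Let $F$ be the number of facets of $\Delta$, and let $F_v$ be the number of those containing $v$. For a polynomial $p(t)=\sum_i p_it^i$ with $p(t)=t^rp(1/t)$, put
\[
V(p)=\sum_i (i-r/2)^2p_i .
\]
Then $V(pq)=V(p)q(1)+p(1)V(q)$, and $V((1+t)^r)=r2^{r-2}$. We abbreviate $V(h(\Delta;t))$ to $V(\Delta)$. The first lemma replaces the bound on degree sums.

\begin{lemma}\label{lm:key}
Let $\tau$ be a facet of a flag homology sphere $\Delta$. Then $\sum_{v\in\tau}F_v\leq 2V(\Delta)$. If equality holds, then $\tau$ is tight.
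\end{lemma}
\begin{proof}
Lemma \ref{lm:decomp} with $E=\tau$ gives
\[
V(\Delta)=\sum_{G\subseteq\tau}2^{d-|G|}\Big(V(\ell_G)+\frac{d-|G|}{4}\,\ell_G(1)\Big).
\]
With $E=\tau\setminus\{v\}$ and $t=1$, it gives $F_v=\sum_{G\not\ni v}2^{d-1-|G|}\ell_G(1)$. Summing over $v\in\tau$ and comparing, we get
\[
V(\Delta)=\frac12\sum_{v\in\tau}F_v+\sum_{G\subseteq\tau}2^{d-|G|}V(\ell_G).
\]
By Lemma \ref{lm:local}, $V(\ell_G)\geq0$ for all $G$. If $G=S(u)$ has at least three elements, then $\ell_G$ has a positive coefficient in degree $1\neq|G|/2$, and so $V(\ell_G)>0$.
\end{proof}

The equality cases come from the following lemma. It is a variant of the characterization of joins of circles in \cite{Z2}.

\begin{lemma}\label{lm:join}
If every facet of a flag homology sphere $\Delta$ is tight, then $\Delta$ is a join of cycles and $0$-spheres.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:degree}, the hypothesis passes to links. We will use the fact that a homology sphere contains no smaller homology sphere of the same dimension. The cases $d\leq2$ are clear.

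Let $d=3$. The degrees of the vertices of any triangle are at least $4$ and add up to $n+6$. There are $2n-4$ triangles, and $\sum_\tau\sum_{v\in\tau}1/\deg v=n$. So some triangle has
\[
\sum_{v\in\tau}\frac1{\deg v}\geq\frac{n}{2n-4}=\frac14+\frac14+\frac1{n-2}.
\]
By strict convexity, its degrees are $4,4,n-2$. If $v$ has degree $n-2$, then $\Delta$ is contained in the suspension of $\lk v$, and hence equals it. In particular, each triangle of $\Delta$ has at most one vertex of degree greater than $4$.

For general $d$, fix a facet $\tau$. Suppose that $\{a,b\}$ and $\{b,c\}$, with $a\neq c$, both occur as sets $S(u)$. Then $c$ and $a$ both have degree greater than $4$ in the $2$-sphere $\lk(\tau\setminus\{a,b,c\})$, contrary to the case $d=3$. So distinct two-element sets $S(u)$ are disjoint.

Let $E$ be one of these sets if there is any, and a singleton in $\tau$ otherwise. Each $S(u)$ is either contained in $E$ or disjoint from $E$. Hence every vertex of $\Delta$ lies in exactly one of the induced subcomplexes $\lk(\tau\setminus E)$ and $\lk E$. So $\Delta$ is contained in their join, and therefore equals it. The first factor is a cycle or a $0$-sphere, and we apply induction to the second.
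\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sum Lemma \ref{lm:key} over all facets. Since $\sum_vF_v=dF$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
2F\,V(\Delta)\geq\sum_vF_v^2\geq\frac{d^2F^2}{n}.
\end{equation}
By the symmetry of the $h$-vector,
\[
f_{d-3}=\sum_ih_i\binom{d-i}{2}=\frac12V(\Delta)+\frac{d(d-2)}{8}F.
\]
Together these give the stated inequality.

If equality holds, then every facet is tight and all the $F_v$ are equal. By Lemma \ref{lm:join}, $\Delta$ is a join of cycles and $0$-spheres. The ratio $F_v/F$ is $2/k$ on a $k$-cycle and $1/2$ on a $0$-sphere. So all the cycles have the same length, and that length is $4$ if a $0$-sphere occurs.

Conversely, $V(\Delta)/F$ is additive under joins. It equals $2/k$ for a $k$-cycle and $1/4$ for a $0$-sphere. Hence the listed spheres have $V(\Delta)/F=d^2/(2n)$.
\end{proof}

\begin{remark}
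By \eqref{eq:cs}, the probability distribution $(h_i/F)_{0\leq i\leq d}$ of a flag homology sphere has variance at least $d^2/(2n)$. This fails without flagness: for the cyclic $4$-polytopes the variance is of order $1/n$, but is asymptotically $4/n$ rather than $8/n$.
\end{remark}

Next we turn to edges. Here we average a weighted degree sum.

\begin{proof}[Proof of Theorem \ref{thm:edges}]
Put $b_v=1/\kappa_v$ and $b(U)=\sum_{v\in U}b_v$. For every facet $\tau$,
\[
d=\sum_{v\in\tau}b_v\kappa_v=3b(\tau)+\sum_{u\notin\tau}b(S(u)).
\]
By Lemma \ref{lm:degree}, $b(\tau)=\sum_{|S(u)|=1}b(S(u))$. Therefore
\begin{equation}\label{eq:three}
\begin{split}
d-2\sum_vb_v={}&2\sum_{|S(u)|=1}\big(b(S(u))-b_u\big)+\sum_{|S(u)|=2}\big(b(S(u))-2b_u\big)\\
&+\sum_{|S(u)|\geq3}\big(b(S(u))-2b_u\big).
\end{split}
\end{equation}
Add these identities over all facets $\tau$.

The first sums cancel, because a face of size $d-1$ whose link is $\{u,v\}$ contributes $b_v-b_u$ and $b_u-b_v$.

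Group the terms of the second sums by the face $\rho=\tau\setminus S(u)$. The link of $\rho$ is a triangle-free $2$-regular graph, say with $r$ vertices. The terms for $\rho$ correspond to the pairs $(e,u)$ in which $e$ is an edge of this graph and $u$ is a vertex that is neither in $e$ nor adjacent to a vertex of $e$. Every edge and every vertex occurs in exactly $r-4$ pairs. Since $\sum_eb(e)=2\sum_ub_u$, these terms also cancel.

Each term of the third sum is nonnegative, because $b_v\geq\frac23b_u$ for all $v\in S(u)$. This proves $\sum_v2/\kappa_v\leq d$.

Now let $d=2m$ and $\lambda=\lfloor n/m\rfloor$. Lemma \ref{lm:degree} gives $n\geq2d$, so $\lambda\geq4$. Every positive integer $\kappa$ satisfies
\[
\kappa\geq 2\lambda+1-\frac{\lambda(\lambda+1)}{\kappa},
\]
with equality exactly for $\kappa\in\{\lambda,\lambda+1\}$. Hence
\[
\sum_v\kappa_v\geq(2\lambda+1)n-m\lambda(\lambda+1),
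\]
and $J_m(n)$ attains this value. The edge bound follows from $2f_1=n(n+2)-\sum_v\kappa_v$.

If equality holds, then $\sum_v2/\kappa_v=d$ and each $\kappa_v$ is $\lambda$ or $\lambda+1$. Since $(\lambda+1)/\lambda<3/2$, any term in the third sum of \eqref{eq:three} would be positive. So every facet is tight. If $\Delta$ is a homology sphere, Lemma \ref{lm:join} applies. After pairing the $0$-spheres into $4$-cycles, we obtain $m$ cycles of lengths $\lambda$ and $\lambda+1$. Thus $\Delta=J_m(n)$.
\end{proof}

A single tight facet determines the whole $\gamma$-vector explicitly.

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $\tau$ be a tight facet and let $m=\lfloor d/2\rfloor$. Define a graph $H$ on the $n-2d$ vertices $u$ with $|S(u)|=2$. Join $u$ and $u'$ in $H$ if they are adjacent in $\Delta$ and $S(u)\cap S(u')=\emptyset$. Every clique of $H$ has at most $m$ vertices. We claim that $\gamma_i(\Delta)$ is the number of cliques of size $i$ in $H$.

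From the definition of $\ell_E$,
\begin{align*}
(1+x)^{|E|}\,\ell_E\Big(\frac{x}{1+x}\Big)&=\sum_{G\subseteq E}(-1-x)^{|E\setminus G|}f(\Gamma_G;x)\\
&=\sum_{\sigma\in\Gamma_E}x^{|\sigma|}(-x)^{|E|-|S(\sigma)|}.
\end{align*}
Since $\tau$ is tight, $|S(\sigma)|\leq2|\sigma|$. So the term indexed by $\sigma$ has degree at least $|E|-|S(\sigma)|/2\geq|E|/2$. Its degree equals $|E|/2$ exactly when $\sigma$ is a clique of $H$ with $S(\sigma)=E$. Let $c_E$ be the number of such cliques.

It follows that $\ell_E$ has no terms of degree less than $|E|/2$. By symmetry, $\ell_E=c_Et^{|E|/2}$, which is zero when $|E|$ is odd. Lemma \ref{lm:decomp} now gives
\[
h(\Delta;t)=\sum_{E\subseteq\tau}c_E\,t^{|E|/2}(1+t)^{d-|E|},
\]
and the claim follows.

By Frohmader's theorem \cite{F}, the $f$-vector of a flag complex of dimension less than $m$ is also the $f$-vector of an $m$-colorable complex. This gives Conjecture \ref{conj:NP} for $\Delta$.

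By Zykov's theorem \cite{Zy}, among graphs with $n-2d$ vertices and no clique of size $m+1$, the $m$-partite Tur\'an graph has the most cliques of each size. A $k$-cycle has $\gamma$-polynomial $1+(k-4)t$. So the clique vector of this Tur\'an graph is the $\gamma$-vector of $J_m(n)$ or of $J_m^*(n)$, according to the parity of $d$. Conjecture \ref{conj:UBC} for $\Delta$ now follows from \eqref{eq:gamma}.
\end{proof}

We close by placing Theorem \ref{thm:main} in a family of inequalities that would prove the odd-dimensional conjecture. Let $d=2m\geq4$ and $w=x(1+x)$. Since $(1+2x)^2=1+4w$, equation \eqref{eq:gamma} allows us to write
\[
f(\Delta;x)=\sum_{i=0}^m\varphi_iw^i,\qquad f(\lk v;x)=(1+2x)\sum_{i=0}^{m-1}\psi_i(v)w^i .
\]
Set $\varphi_i=0$ for all other $i$. The $\varphi_i$ are nonnegative, because $h_i=h_{d-i}\geq0$ and each $(1+x)^{2r}+x^{2r}$ is a polynomial in $w$ with nonnegative coefficients. Differentiating $f(\Delta;x)$ gives $\sum_v\psi_i(v)=(i+1)\varphi_{i+1}$.

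The following conjecture plays the role of the Moon--Moser inequalities for clique numbers \cite{MM}.

\begin{conjecture}\label{conj:new}
For every flag homology $(2m-1)$-sphere and $0\leq i\leq m-1$,
\[
\sum_v\psi_i(v)^2\leq\sum_{l\geq0}(2l+1)\,\varphi_{i+1+l}\,\varphi_{i-l}.
\]
\end{conjecture}

\begin{proposition}
Conjecture \ref{conj:new} holds for $i=0$, $1$ and $m-1$. If it holds for $\Delta$ and all $i$, then $\varphi_j\leq\binom mj(n/m)^j$ for all $j$. In that case $\Delta$ satisfies Conjecture \ref{conj:UBC} if $m$ divides $n$.
\end{proposition}
\begin{proof}
For $i=0$ both sides equal $n$.

For $i=m-1$ we have $\psi_{m-1}(v)=F_v/2$, $\varphi_m=F$ and $\varphi_{m-1}=f_{d-3}-\binom m2F=V(\Delta)/2$. So this case is the first inequality in \eqref{eq:cs}.

For $i=1$ we have $\psi_1(v)=\deg v-2$, $\varphi_1=n$, $\varphi_2=f_1-n$ and $\varphi_3=f_2-2f_1+2n$. Let $I_z$ be the subcomplex induced on the vertices other than $z$ that are not adjacent to $z$. Counting the common non-neighbors of each edge gives
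\[
\sum_zf_1(I_z)=nf_1-\sum_v(\deg v)^2+3f_2.
\]
Hence the right side of the conjecture minus the left side equals $\sum_z\big(f_1(I_z)-f_0(I_z)+1\big)$. This is nonnegative, because each $I_z$ is acyclic by Alexander duality, and so is connected.

For the second assertion, write $\varphi_j=\binom mj(n/m)^ju_j$, so that $u_0=1$. The identity
\[
(a-b)\binom ma\binom mb=m\binom{m-1}{a-1}\binom{m-1}{b}-m\binom{m-1}{a}\binom{m-1}{b-1}
\]
telescopes to
\[
\sum_{l\geq0}(2l+1)\binom m{i+1+l}\binom m{i-l}=m\binom{m-1}{i}^2.
\]
By Cauchy--Schwarz, $\sum_v\psi_i(v)^2\geq(i+1)^2\varphi_{i+1}^2/n$. So the conjectured inequality shows that $u_{i+1}^2$ is at most a weighted average of the products $u_{i+1+l}u_{i-l}$.

Suppose that $\max_ju_j>1$, and let $i+1$ be the first index at which the maximum is attained. Then each of these products is less than $u_{i+1}^2$, a contradiction. Hence $u_j\leq1$ for all $j$. Finally, if $m$ divides $n$, then $f(J_m(n);x)=(1+nw/m)^m$.
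\end{proof}

For $m\leq3$ the three known cases cover every $i$. This gives another proof of the bounds of \cite{Z1,Z2} for spheres when $m$ divides $n$. The cases $2\leq i\leq m-2$ of Conjecture \ref{conj:new} remain open.

\end{document}
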